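\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\sgn}{sgn}

\title{Lipschitz involutions without fixed points on convex subsets of Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

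\begin{abstract}
By a theorem of Goebel and Z{\l}otkiewicz from 1971, a $k$-Lipschitz involution of a closed convex subset of a Banach space has a fixed point if $k<2$. We settle the question whether any restriction on $k$ is needed, by constructing a $3$-Lipschitz involution of $L^1$ that moves all points by the same positive distance. It is part of a free circle action, so there are such maps of every period. Its Lipschitz distance from the linear maps equals $2$, which is the least possible value. We also transfer the action to the unit ball of $L^1$. As an application, we obtain a uniformly continuous involution of the Hilbert ball that has no fixed points, not even approximate ones.
\end{abstract}


\section{Introduction}

Let $C$ be a non-empty closed convex subset of a real Banach space and let $n\geq 2$. A map $T\colon C\to C$ is called \textit{$n$-periodic} if $T^n=\Id$, and a $2$-periodic map is called an \textit{involution}. An affine involution fixes the midpoint of $x$ and $Tx$ for every $x\in C$. For a general involution one can try to repeat this step, that is, to consider the sequence
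\begin{equation}\label{Eq:iteration}
x_{j+1}:=\tfrac12\,(x_j+Tx_j).
\end{equation}
Goebel and Z{\l}otkiewicz \cite{GZ} proved that it converges to a fixed point whenever $T$ is $k$-Lipschitz with $k<2$; see also \cite{Goebel}. Some regularity is needed, since Klee \cite{Klee} showed that the Hilbert ball is homeomorphic to its boundary sphere and hence carries a continuous involution without fixed points. This article is concerned with the range between these two results. We write
\[
\gamma_n:=\inf\big\{k : \text{some $n$-periodic $k$-Lipschitz map $T\colon C\to C$ has no fixed point}\big\},
\]
where $C$ runs through all sets as above and $\inf\varnothing=\infty$.

There is a considerable literature on lower bounds for these constants. Kirk \cite{Kirk} showed that $\gamma_n>1$ for all $n$, and better estimates are due to Linhart \cite{Linhart} and to G\'ornicki and Pupka \cite{GP}, among others. For subsets of Hilbert space, Koter \cite{Koter} raised the bound $2$ for involutions to $\sqrt{\pi^2-3}$; higher periods are treated in \cite{PF}. In the other direction, Benyamini and Sternfeld \cite{BS} and Lin and Sternfeld \cite{LS} constructed Lipschitz maps without approximate fixed points on all non-compact closed convex sets, but their constructions do not yield periodic maps. It is a long-standing problem whether $\gamma_2$, or any $\gamma_n$, is finite. It has even been asked whether there is a uniformly continuous involution without fixed points, in particular on the Hilbert ball. We refer to \cite[Chapter 17]{GKbook}, \cite{GKproblems} and \cite{KK} for background. To the best of our knowledge, no example of either kind was known.

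Our first result gives an upper bound for all periods at once. By a \textit{circle action} we mean a continuous action $(\alpha_t)$ of the group $\R/\Z$. Throughout, $\delta\colon\R\to[0,\frac12]$ denotes the $1$-periodic function with
\[
\delta(t)=2t(1-t)\quad\text{for } t\in[0,1].
\]

\begin{theorem}\label{Thm:main}
There is a circle action $(\alpha_t)$ on $L^1[0,1]$ such that $\alpha_t-\Id$ is $2$-Lipschitz and
\[
\norm{\alpha_tf-f}_1=\delta(t)
\]
for all $t\in\R$ and all $f\in L^1[0,1]$. In particular, $\alpha_{1/n}$ is an $n$-periodic $3$-Lipschitz map without fixed points, and $\gamma_n\leq 3$ for all $n\geq 2$.
\end{theorem}

The same bound follows for the constants attached to rotative maps in \cite{KK}, since periodic maps are rotative.

Theorem~\ref{Thm:main} is related to two arguments in the work of Basso and Miesch \cite{BM} on conical bicombings. First, they make a bicombing reversible by repeatedly passing to the midpoint of a point and its mirror image \cite[Proposition 1.3]{BM}. This is a metric version of \eqref{Eq:iteration}, and it shows what an example has to defeat. Second, following Schechtman (see also \cite{MO}), they regard the $L^1$-distance of two functions as the area between their graphs. In this way vertical motion of a graph can be exchanged for horizontal motion, and they obtain a convex set with two different conical bicombings \cite[Example 4.4]{BM}.

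We play two similar kinds of motion against each other. The map $\alpha_t$ raises a function by the height $t$ and then lowers it by $1$ on a strip of width $t$. At time $t=1$ the two motions cancel. The position of the strip depends only on the values of the function modulo $1$, so the lowering does not affect it. The variable in which the strip moves is supplied by a Bernoulli shift, a device that goes back to Alspach's fixed point free isometry \cite{Alspach}. The construction is short and is given in Section~\ref{Sec:example}.

The constant $2$ in Theorem~\ref{Thm:main} cannot be lowered. Indeed, in Section~\ref{Sec:positive} we observe that the argument of Goebel and Z{\l}otkiewicz is insensitive to linear terms.

\begin{proposition}\label{Prop:sharp}
Let $C$ be a non-empty closed convex subset of a Banach space $E$ and let $T\colon C\to C$ be an involution. If there is a bounded linear map $S\colon E\to E$ such that $T-S$ is $k$-Lipschitz on $C$ with $k<2$, then $T$ has a fixed point.
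\end{proposition}

Thus, if involutions are measured by their Lipschitz distance from the linear maps, then the critical value is exactly $2$, and it is attained. For the Lipschitz constant itself we only obtain $2\leq\gamma_2\leq3$.

\begin{question}
What is the value of $\gamma_2$?
\end{question}

Next, we consider bounded sets. Here Theorem~\ref{Thm:main} does not apply directly, because the action need not preserve a ball. In Section~\ref{Sec:local} we restrict it to a part of the measure space on which the given function is small. This costs arbitrarily little in the Lipschitz constant.

\begin{theorem}\label{Thm:bounded}
For every $\varepsilon>0$ there are $c>0$ and a circle action $(\beta_t)$ by $(3+\varepsilon)$-Lipschitz maps on the closed unit ball of $c_0(L^1[0,1])$ such that $\norm{\beta_tx-x}\geq c\,\delta(t)$ for all $x$ and $t$.
\end{theorem}

Hence, the bound $\gamma_n\leq3$ remains valid if only bounded sets are admitted. With a larger constant, the same can be done on the unit ball of $L^1$ itself.

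\begin{theorem}\label{Thm:ball}
Let $E$ be a Banach space with a complemented subspace isomorphic to $L^1[0,1]$. Then there are $k,c>0$ and a circle action $(\beta_t)$ by $k$-Lipschitz maps on the closed unit ball of $E$ such that $\norm{\beta_tx-x}\geq c\,\delta(t)$ for all $x$ and $t$.
\end{theorem}

By means of the Mazur map, this answers the question about the Hilbert ball.

\begin{theorem}\label{Thm:Hilbert}
Let $B$ be the closed unit ball of an infinite-dimensional Hilbert space. There are $k,c>0$ and a circle action $(\beta_t)$ on $B$ such that
\[
\norm{\beta_tx-\beta_ty}\leq k\,\norm{x-y}^{1/2}\quad\text{and}\quad\norm{\beta_tx-x}\geq c\,\delta(t)
\]
for all $x,y\in B$ and all $t\in\R$. In particular, $B$ admits a uniformly continuous involution $T$ with $\inf_{x\in B}\norm{Tx-x}>0$.
\end{theorem}

Theorems~\ref{Thm:ball} and \ref{Thm:Hilbert} are proved in Section~\ref{Sec:balls}. The last assertion clearly passes to every Banach space whose unit ball is uniformly homeomorphic to a Hilbert ball of infinite dimension. By the work of Odell and Schlumprecht \cite{OS}, this includes all infinite-dimensional spaces that have an unconditional basis and do not contain the spaces $\ell_\infty^m$ uniformly.

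Our method does not give a Lipschitz example in Hilbert space. It relies on the fact that the integer-valued functions in $L^1$ are connected by Lipschitz curves, and this fails in $L^2$.

\begin{question}
Is there a Lipschitz involution of $\ell_2$, or of its unit ball, without fixed points?
\end{question}


\section{A Lipschitz involution without fixed points}\label{Sec:example}

In this section we construct the circle action of Theorem~\ref{Thm:main}. Let $\Omega:=[0,1)^{\N}$ be equipped with the product of the Lebesgue measures, and put $L:=L^1(\Omega)$. This space is linearly isometric to $L^1[0,1]$. We write the points of $\Omega$ as $(\theta,\omega)$, where $\theta\in[0,1)$ is the first coordinate and $\omega\in\Omega$ is the sequence of the remaining ones. Thus $\theta$ and $\omega$ are independent, and the shift $(\theta,\omega)\mapsto\omega$ preserves the measure.

We use the area formula for the $L^1$-distance in the following form, which is also familiar from randomized rounding.

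\begin{lemma}\label{Lem:area}
For all $a,b\in\R$,
\begin{equation}\label{Eq:area}
\int_0^1\big\lvert\floor{a+\theta}-\floor{b+\theta}\big\rvert\,d\theta=\abs{a-b}.
\end{equation}
\end{lemma}

\begin{proof}
The function $\theta\mapsto\floor{a+\theta}$ equals $\floor{a}+1$ on a subinterval of $[0,1)$ of length $a-\floor{a}$, and equals $\floor{a}$ on the rest. So its integral is $a$. Since $\floor{a+\theta}-\floor{b+\theta}$ does not change sign, \eqref{Eq:area} follows.
\end{proof}

\begin{definition}
For $f\in L$ and $t\in\R$ we define the \textit{carry} $c_t(f)\in L$ by
\[
c_t(f)(\theta,\omega):=\floor{f(\omega)+t+\theta}-\floor{f(\omega)+\theta},
\]
and we set
\[
\alpha_tf:=f+t-c_t(f).
\]
\end{definition}

We stress that the carry at the point $(\theta,\omega)$ is computed from the value of $f$ at the shifted point $\omega$. As the shift preserves the measure, $c_t(f)$ depends only on the class of $f$ in $L$. It is a bounded function with values in $\Z$.

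\begin{lemma}\label{Lem:action}
We have $\alpha_0=\alpha_1=\Id$ and $\alpha_s\circ\alpha_t=\alpha_{s+t}$ for all $s,t\in\R$.
\end{lemma}

\begin{proof}
The first claim holds because $c_0(f)=0$ and $c_1(f)=1$. If $g\in L$ takes values in $\Z$, then $c_s(f+g)=c_s(f)$, as the integer $g(\omega)$ can be taken out of both floor functions. In particular, $c_s(\alpha_tf)=c_s(f+t)$. Moreover, the sum $c_s(f+t)+c_t(f)$ telescopes to $c_{s+t}(f)$. Hence,
\[
\alpha_s(\alpha_tf)=f+t-c_t(f)+s-c_s(f+t)=f+s+t-c_{s+t}(f)=\alpha_{s+t}f.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:main}]
Let $f,g\in L$. For fixed $\omega$, we apply \eqref{Eq:area} to each of the two terms of the carry and get
\[
\int_0^1\big\lvert c_t(f)(\theta,\omega)-c_t(g)(\theta,\omega)\big\rvert\,d\theta\leq2\,\abs{f(\omega)-g(\omega)}.
\]
Integration over $\omega$ shows that $\alpha_t-\Id=t-c_t$ is $2$-Lipschitz.

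To compute the displacement, we may assume that $t\in[0,1]$. Then $c_t(f)$ takes only the values $0$ and $1$, and by \eqref{Eq:area} it equals $1$ on a set of measure $t$. Therefore,
\[
\norm{\alpha_tf-f}=\norm{t-c_t(f)}=t\cdot(1-t)+(1-t)\cdot t=\delta(t).
\]
Finally, Lemma~\ref{Lem:action} and the two estimates give
\[
\norm{\alpha_sf-\alpha_tg}\leq\delta(s-t)+3\norm{f-g},
\]
so the action is continuous.
\end{proof}


\section{Fixed points of nearly linear involutions}\label{Sec:positive}

We now show that Theorem~\ref{Thm:main} is optimal in the sense of Proposition~\ref{Prop:sharp}. The case $S=0$ of the following proof is the argument of \cite{GZ}.

\begin{proof}[Proof of Proposition~\ref{Prop:sharp}]
Put $U:=T-S$. Let $x\in C$, $y:=Tx$ and $m:=\frac12(x+y)$. Since $T$ exchanges $x$ and $y$ and $S$ is linear, we have $\frac12(Ux+Uy)=m-Sm$. Hence,
\[
Tm-m=\tfrac12(Um-Ux)+\tfrac12(Um-Uy).
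\]
Both $x$ and $y$ are at distance $\frac12\norm{Tx-x}$ from $m$, and so
\[
\norm{Tm-m}\leq\tfrac k2\,\norm{Tx-x}.
\]
For the sequence \eqref{Eq:iteration} this yields
\[
2\norm{x_{j+1}-x_j}=\norm{Tx_j-x_j}\leq\big(\tfrac k2\big)^j\,\norm{Tx_0-x_0}.
\]
As $k<2$, the sequence converges in $C$. The map $T=U+S$ is continuous, so it fixes the limit.
\end{proof}

For the involution $\alpha_{1/2}$ the displacement is constant. Hence, the main estimate of this proof holds with equality at every step, with $S=\Id$ and $k=2$.


\section{Localization of the circle action}\label{Sec:local}

The purpose of this section is to construct variants of $(\alpha_t)$ with well-behaved bounded invariant sets. We will apply $\alpha_t$ only to some of the values of an $L$-valued function. To retain the group law, the choice of these values must be based on invariant quantities. For $f\in L$ we therefore define
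\[
N(f):=\max_{t\in[0,1]}\norm{\alpha_tf}.
\]
By Theorem~\ref{Thm:main}, the function $N$ is $3$-Lipschitz and
\begin{equation}\label{Eq:N}
N(\alpha_tf)=N(f),\qquad\norm{f}\leq N(f)\leq\norm{f}+\tfrac12.
\end{equation}
Let $I$ be a $\sigma$-finite measure space. We write $\abs{A}$ for the measure of $A\subset I$ and $L^1(I;L)$ for the Bochner space. If $\abs{A}<\infty$ and $x\in L^1(I;L)$, then we put
\[
(\alpha^A_tx)(i):=
\begin{cases}
\alpha_t(x(i)), &\text{if } i\in A,\\
x(i), &\text{otherwise.}
\end{cases}
\]
For fixed $A$, this is a circle action on $L^1(I;L)$ that does not change the function $i\mapsto N(x(i))$. Integrating the estimates of Theorem~\ref{Thm:main}, we obtain
\begin{align}
\norm{\alpha^A_tx-x}&=\abs{A}\,\delta(t),\label{Eq:partial1}\\
\norm{\alpha^A_tx-\alpha^{A'}_ty}&\leq3\norm{x-y}+\tfrac12\abs{A\triangle A'}.\label{Eq:partial2}
\end{align}
In a $c_0$-sum it suffices to act on the first few coordinates that are small.

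\begin{proof}[Proof of Theorem~\ref{Thm:bounded}]
The space $F:=L^1([0,1];L)$ is linearly isometric to $L^1[0,1]$. For $f\in F$ let $\nu(f):=\int_0^1N(f(u))\,du$. Then $\nu$ is $3$-Lipschitz, it is invariant under all maps $\alpha_t^A$, and $\norm{f}\leq\nu(f)\leq\norm{f}+\frac12$.

Fix $R>1$. Let $\chi\colon[0,\infty)\to[0,1]$ be equal to $1$ on $[0,1]$, affine on $[1,R]$ and equal to $0$ on $[R,\infty)$. For $x=(x_j)_{j\geq1}\in c_0(F)$ we set $\chi_j:=\chi(\nu(x_j))$ and
\[
s_j(x):=\min\Big\{\chi_j,\;1-\max_{i<j}\chi_i\Big\},
\]
where the empty maximum is $0$. Each function $s_j$ is Lipschitz with constant $3/(R-1)$. Since $\chi_j=1$ for all large $j$, only finitely many $s_j(x)$ are non-zero. If $j$ is the first index with $\chi_j\geq\frac12$, then $s_j(x)\geq\frac12$. We define
\[
\beta_tx:=\big(\alpha_t^{[0,s_j(x))}x_j\big)_{j\geq1}\in c_0(F).
\]
The invariance of $\nu$ gives $s_j(\beta_tx)=s_j(x)$, and so $(\beta_t)$ is an action of $\R/\Z$. By \eqref{Eq:partial1} and \eqref{Eq:partial2},
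\[
\tfrac12\delta(t)\leq\norm{\beta_tx-x}\leq\delta(t),\qquad
\norm{\beta_tx-\beta_ty}\leq\Big(3+\frac{3}{2(R-1)}\Big)\norm{x-y}.
\]
In particular, the action is continuous.

If $s_j(x)=0$, then the $j$-th coordinate of $x$ is not moved. If $s_j(x)>0$, then $\nu(x_j)<R$, and hence the $j$-th coordinate of $\beta_tx$ has norm less than $R$. Thus, the closed ball of radius $R$ about the origin is invariant. The theorem follows by taking $R$ large and rescaling.
\end{proof}

In an $\ell_1$-sum, a change in any coordinate affects the norm, so we cannot argue in the same way. Instead, we act on a tail that carries little mass. The result preserves a function which is close to the norm.

\begin{proposition}\label{Prop:gauge}
Let $W$ be a Banach space and $E:=L^1[0,1]\oplus_1W$. There are a circle action $(\beta_t)$ on $E$ and a function $e\colon E\to[0,\frac12]$ with the following properties:
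\begin{enumerate}[(i)]
\item every $\beta_t$ is $4$-Lipschitz, and $\norm{\beta_tx-x}=\delta(t)$ for all $x\in E$;
\item the function $x\mapsto\norm{x}+e(x)$ is invariant under $(\beta_t)$;
\item $e$ is $5$-Lipschitz, and $\abs{e(rv)-e(r'v)}\leq\frac12\abs{r-r'}$ for all unit vectors $v\in E$ and all $r,r'\geq200$.
\end{enumerate}
\end{proposition}

The tail is selected with the help of the next lemma, whose elementary proof is postponed to the appendix. We denote by $\ell_1^+$ the cone of non-negative sequences in $\ell_1$.

\begin{lemma}\label{Lem:tail}
For every $M>0$ there is a $\frac2M$-Lipschitz map $s\colon\ell_1^+\to\ell_1^+$ such that for all $a\in\ell_1^+$,
\[
\sum_{j\geq1}s_j(a)=1\qquad\text{and}\qquad\sum_{j\,:\,s_j(a)>0}a_j\leq M.
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{Prop:gauge}]
Let $I:=\N\times[0,1]$, with the product of the counting measure and the Lebesgue measure. The space $L^1(I;L)$ is linearly isometric to $L^1[0,1]$, so we may take $E=L^1(I;L)\oplus_1W$. For $x\in E$ and $i\in I$, we write $x(i)$ for the value of the first component of $x$ at $i$. We let $\alpha_t^A$ act trivially on $W$; then \eqref{Eq:partial1} and \eqref{Eq:partial2} remain true on $E$. Define
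\[
a_j(x):=\int_0^1\max\big\{N(x(j,u))-\tfrac12,\,0\big\}\,du.
\]
By \eqref{Eq:N}, the integrand is at most $\norm{x(j,u)}$. Hence, $a=(a_j)_{j\geq1}$ maps $E$ to $\ell_1^+$. This map is $3$-Lipschitz and invariant under all $\alpha_t^A$. Let $s$ be given by Lemma~\ref{Lem:tail} with $M=12$, and put
\[
A(x):=\big\{(j,u)\in I : u<s_j(a(x))\big\}.
\]
Then
\begin{equation}\label{Eq:A}
\abs{A(x)}=1\qquad\text{and}\qquad\abs{A(x)\triangle A(y)}\leq\tfrac12\norm{x-y}.
\end{equation}
Furthermore, since $\norm{x(i)}\leq N(x(i))$,
\begin{equation}\label{Eq:mass}
\int_{A(x)}\norm{x(i)}\,di\leq\tfrac12\abs{A(x)}+\sum_{j\,:\,s_j(a(x))>0}a_j(x)\leq\tfrac{25}{2}.
\end{equation}

Now, we set
\[
\beta_tx:=\alpha_t^{A(x)}x,\qquad e(x):=\int_{A(x)}w(x(i))\,di,
\]
where $w(f):=N(f)-\norm{f}$. The function $w\colon L\to[0,\frac12]$ is $4$-Lipschitz, and $e$ takes values in $[0,\frac12]$. As $A(\beta_tx)=A(x)$, the maps $\beta_t$ form an action of $\R/\Z$. Statement $(i)$, and with it the continuity of the action, follows from \eqref{Eq:partial1}, \eqref{Eq:partial2} and \eqref{Eq:A}.

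The number $\norm{x}+e(x)$ is the sum of $\int_{A(x)}N(x(i))\,di$, of $\int_{I\setminus A(x)}\norm{x(i)}\,di$ and of the norm of the $W$-component of $x$. None of these three terms is changed by $\beta_t$. This proves $(ii)$.

It remains to verify $(iii)$. For all $x,y\in E$,
\begin{align}
\abs{e(x)-e(y)}&\leq\int_{A(x)}\big\lvert w(x(i))-w(y(i))\big\rvert\,di+\tfrac12\abs{A(x)\triangle A(y)}\notag\\
&\leq4\int_{A(x)}\norm{x(i)-y(i)}\,di+\tfrac14\norm{x-y}.\label{Eq:e}
\end{align}
In particular, $e$ is $5$-Lipschitz. If $x=rv$ and $y=r'v$ are as in $(iii)$, then $x-y=\frac{r-r'}{r}\,x$. Therefore, \eqref{Eq:mass} and \eqref{Eq:e} give
\[
\abs{e(rv)-e(r'v)}\leq\Big(\frac{50}{r}+\frac14\Big)\abs{r-r'}\leq\tfrac12\abs{r-r'}.\qedhere
\]
\end{proof}


\section{Proofs of Theorems~\ref{Thm:ball} and \ref{Thm:Hilbert}}\label{Sec:balls}

Property $(iii)$ of Proposition~\ref{Prop:gauge} ensures that large sublevel sets of the invariant function can be deformed radially into balls. The precise statement is as follows; it is proved in the appendix.

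\begin{lemma}\label{Lem:straight}
Let $E$ be a normed space and suppose that $e\colon E\to[0,\frac12]$ satisfies Proposition~\ref{Prop:gauge}$(iii)$. Then there is an $8$-Lipschitz bijection $h\colon E\to E$ with a $70$-Lipschitz inverse that maps
\[
K:=\{x\in E : \norm{x}+e(x)\leq203\}
\]
onto the closed ball of radius $203$ about the origin.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{Thm:ball}]
The assertion is preserved, with other constants, under bi-Lipschitz homeomorphisms of the ball. If $\norm{\,\cdot\,}$ and $\norm{\,\cdot\,}'$ are equivalent norms, then the radial map $x\mapsto x\,\norm{x}/\norm{x}'$, $0\mapsto 0$, is such a homeomorphism between their unit balls. Thus, we may assume that $E=L^1[0,1]\oplus_1W$ for some Banach space $W$.

Let $(\beta_t)$ and $e$ be as in Proposition~\ref{Prop:gauge}. By $(ii)$, the set $K$ of Lemma~\ref{Lem:straight} is invariant. Consequently, the maps
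\[
x\mapsto\tfrac1{203}\,\big(h\circ\beta_t\circ h^{-1}\big)(203\,x)
\]
form a circle action on the closed unit ball of $E$. By $(i)$, they are Lipschitz with constant $8\cdot4\cdot70$, and they move every point by at least $\delta(t)/(70\cdot203)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Hilbert}]
We may identify the Hilbert space with the real space $L^2(\mu)$, where $\mu$ is the disjoint sum of the Lebesgue measure on $[0,1]$ and the counting measure on a suitable set $\Gamma$. Then $L^1(\mu)=L^1[0,1]\oplus_1\ell_1(\Gamma)$. Let $(\beta_t')$ be the action on the unit ball $B'$ of $L^1(\mu)$ given by Theorem~\ref{Thm:ball}, with constants $k'$ and $c'$.

The Mazur map $\Phi(f):=\sgn(f)\,\abs{f}^{1/2}$ is a bijection from $B'$ onto $B$, with inverse $x\mapsto x\abs{x}$. For real numbers $a$ and $b$ one has
\[
\tfrac12\abs{a-b}^2\leq\big\lvert a\abs{a}-b\abs{b}\big\rvert\leq(\abs{a}+\abs{b})\,\abs{a-b}.
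\]
Together with the Cauchy--Schwarz inequality, this yields
\[
\tfrac12\norm{x-y}_2^2\leq\norm{\Phi^{-1}(x)-\Phi^{-1}(y)}_1\leq2\norm{x-y}_2
\]
for all $x,y\in B$. Hence, $\beta_t:=\Phi\circ\beta_t'\circ\Phi^{-1}$ defines a circle action on $B$ that satisfies the required estimates with $k=2\sqrt{k'}$ and $c=c'/2$. For the last assertion, take $T:=\beta_{1/2}$.
\end{proof}


\appendix
\section{Proofs of Lemmas~\ref{Lem:tail} and \ref{Lem:straight}}

This appendix supplies the two estimates that were left out in Sections~\ref{Sec:local} and \ref{Sec:balls}.

\begin{proof}[Proof of Lemma~\ref{Lem:tail}]
For $a\in\ell_1^+$, let $\tau_0:=\infty$ and $\tau_j:=\sum_{i\geq j}a_i$ for $j\geq1$. We define
\[
s_j(a):=\tfrac1M\big(\min\{\tau_{j-1},M\}-\min\{\tau_j,M\}\big).
\]
As $(\tau_j)$ is non-increasing with limit $0$, these numbers are non-negative and add up to $1$. If $j$ is the least index with $s_j(a)>0$, then $\tau_j<M$. This gives the second condition.

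For the Lipschitz estimate, suppose first that $a'$ arises from $a$ by adding $\eta\geq0$ to the $l$-th coordinate. Let $(\tau_j')$ be the sequence associated with $a'$, and put $d_j:=\min\{\tau_j',M\}-\min\{\tau_j,M\}$. Then $d_0=0$ and $d_j=0$ for $j>l$. For $1\leq j\leq l$, we have
\[
d_j=\min\{\tau_j+\eta,M\}-\min\{\tau_j,M\}\in[0,\eta].
\]
This expression is a non-increasing function of $\tau_j$, so $d_1\leq\dots\leq d_l$. Therefore,
\[
\norm{s(a')-s(a)}_1=\frac1M\sum_{j\geq1}\abs{d_{j-1}-d_j}=\frac{2d_l}{M}\leq\frac{2\eta}{M}.
\]
By changing one coordinate at a time, we obtain the claimed bound for all pairs $a,a'\in\ell_1^+$ that differ in only finitely many coordinates. Each $s_j$ is continuous on $\ell_1^+$, so the general case follows from Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lem:straight}]
For $x\neq0$ we write $\hat x:=x/\norm{x}$, and we use the standard inequality
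\begin{equation}\label{Eq:radial}
\norm{\hat x-\hat y}\leq\frac{2\norm{x-y}}{\norm{x}}\qquad(x,y\neq0).
\end{equation}
Let $\psi\colon[0,\infty)\to[0,1]$ be equal to $0$ on $[0,200]$, affine on $[200,202]$ and equal to $1$ on $[202,\infty)$. We set $q(x):=\psi(\norm{x})\,e(x)$ and define
\[
h(0):=0,\qquad h(x):=x+q(x)\,\hat x\quad\text{for } x\neq0.
\]
The function $q\colon E\to[0,\frac12]$ is $6$-Lipschitz and vanishes on the ball of radius $200$. If $\norm{x}>200$ and $y\neq0$, then by \eqref{Eq:radial},
\[
\norm{q(x)\hat x-q(y)\hat y}\leq\abs{q(x)-q(y)}+\tfrac12\norm{\hat x-\hat y}\leq7\norm{x-y}.
\]
The remaining cases are symmetric or trivial, and so $h$ is $8$-Lipschitz.

Fix a unit vector $v$. The function $r\mapsto q(rv)$ vanishes on $[0,200]$, and on $[200,\infty)$ it is Lipschitz with constant $\frac12+\frac12\cdot\frac12=\frac34$. Since $h(rv)=(r+q(rv))\,v$, it follows that $h$ maps the ray through $v$ bijectively onto itself, and that
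\begin{equation}\label{Eq:ray}
\norm{h(rv)-h(r'v)}\geq\tfrac14\abs{r-r'}\qquad(r,r'\geq0).
\end{equation}
In particular, $h$ is a bijection of $E$.

Next, let $x,y\in E$ and $\lambda:=\norm{h(x)-h(y)}$. We claim that $\norm{x-y}\leq70\lambda$. As $\norm{h(z)}\geq\norm{z}$ for all $z$, this is clear if $x$ or $y$ is zero. Otherwise, we apply \eqref{Eq:radial} to $h(x)$ and $h(y)$ and find that $\norm{\hat x-\hat y}\leq2\lambda/\norm{x}$. Hence, the point $z:=\norm{x}\,\hat y$ satisfies $\norm{x-z}\leq2\lambda$, and thus $\norm{h(z)-h(y)}\leq17\lambda$. Since $y$ and $z$ lie on the same ray, \eqref{Eq:ray} gives $\norm{z-y}\leq68\lambda$. This proves the claim.

Finally, if $\norm{x}\geq202$, then $\norm{h(x)}=\norm{x}+e(x)$. If $\norm{x}<202$, then both of these numbers are less than $203$. Therefore, $x\in K$ if and only if $\norm{h(x)}\leq203$.
\end{proof}


\end{document}
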